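\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Cubature from hybrid characters]{A short proof of the cubature formulas for hybrid characters of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moody, Motlochov\'a and Patera attached two families of cubature formulas to each simple Lie group with two root lengths, a Gaussian family for the short roots and a Radau family for the long roots. We give a short, self-contained proof of both. When the weight is absorbed into the integrand, each formula says that an invariant trigonometric polynomial has the same mean over the maximal torus as over a finite subgroup. This follows from a bound on its leading exponent. No orthogonality relations for the hybrid characters are needed.
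\end{abstract}

\maketitle

\section{Introduction}

Gauss--Chebyshev quadrature is the trapezoidal rule on the circle, written in the variable $X=2\cos\theta$. The circle is the maximal torus of $SU(2)$ and $X$ is the fundamental character, and in this form the rule extends to higher rank. Li and Xu \cite{LX} obtained Gaussian cubature formulas in type $A_n$. Moody and Patera \cite{MP} obtained them for every compact simple Lie group, with nodes coming from elements of finite order.

In types $B_n,C_n,F_4,G_2$ the Weyl group has two more sign homomorphisms, which treat short and long reflections differently. Moody, Motlochov\'a and Patera \cite[Theorem 6.2]{MMP} showed that the resulting hybrid characters give two more families of formulas. Their proof establishes continuous and discrete orthogonality relations for the hybrid characters and expands polynomials in these characters. It then needs a separation condition on the Weyl orbits of two shifted weights, for which it refers to an argument in \cite{MP}. The Jacobian of the change of variables is also taken from \cite{MP}.

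In this paper we prove the same theorem, in all types and with the same nodes, weights and degrees, without any of the orthogonality theory. We treat the product of the polynomial and the weight as a single invariant function on the torus and look only at its leading exponent. The short and long cases then differ by one number. Apart from the textbook facts on root systems listed in \S\ref{basics}, everything needed from Lie theory is proved here.

The closest earlier argument is that of Hrivn\'ak, Motlochov\'a and Patera \cite{HMP}, who derive the companion formula for symmetric orbit functions by comparing a mean over the torus with a mean over a grid. Our Proposition~\ref{grid} is their comparison \cite[\S2.3]{HMP}, which they deduce from a separation lemma quoted from \cite{MP}. They present their formula as an addition to the hybrid ones. Our point is that the comparison already implies the hybrid formulas, and that it can itself be proved in a few lines. For $G_2$, Li, Sun and Xu \cite{LSX} obtained Gauss, Lobatto and Radau rules starting from one rule on the hexagon, and the device of absorbing the weight into the integrand belongs to this line of work \cite{LX,LSX}. A different route for the hyperoctahedral group, through Gauss quadrature in one variable, is taken in \cite{DE}, and the four families of rules are surveyed in \cite{HHM}.

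The auxiliary arguments are classical. Proposition~\ref{division} is the usual proof of Weyl's denominator formula \cite[Ch.~VI, \S3]{B}, whose divisibility step was adapted to hybrid signs in \cite{MMP}. The Jacobian formula is Steinberg's, and we prove it by leading terms as in \cite{MP}. Lemma~\ref{two} is the standard fact that no minuscule weight lies in the root lattice.

\section{Overview}

Let $t$ stand for $s$ (short) or $l$ (long), and put $N=M+h^t$, where $h^t$ is the short or long Coxeter number. The formulas to be proved have the form
\[
\int_{\Omega^t} f\,(K^t)^{1/2}\,dX=\frac1{c_{\mathfrak g}}\Bigl(\frac{2\pi}{N}\Bigr)^{n}\sum_{X\in\mathcal F^t_N}f(X)\,\kappa^t(X).
\]
The variables $X_1,\dots,X_n$ are the fundamental hybrid characters, and $f$ is a polynomial of weighted degree at most $2M+1$ if $t=s$, or $2M-1$ if $t=l$.

Pull both sides back to the torus. Up to a common factor they become the mean of $u=f\,|D^t|^2$ over the torus and its mean over the elements of adjoint order dividing $N$. Here $D^t$ is the short or long part of the Weyl denominator. The two means agree if $u$ has no nonzero exponent in $N$ times the root lattice. An invariant function with such an exponent has degree at least $2N$, whereas $u$ has degree at most
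\[
(2M+1)+2(h^s-1)=2N-1\qquad\text{or}\qquad(2M-1)+2h^l=2N-1.
\]
This is the argument of \S\ref{integration}. The sections before it define the objects and justify the change of variables.

\section{Basics}\label{basics}

\subsection{Roots, weights and the fundamental region}\

We use the notation of \cite{MMP}. Let $\Delta\subset\mathfrak t^*$ be a root system of type $B_n$, $C_n$, $F_4$ or $G_2$ and rank $n$, with invariant inner product $(\cdot\mid\cdot)$, Weyl group $W$, positive roots $\Delta_+$ and simple roots $\alpha_1,\dots,\alpha_n$. The root and weight lattices are $Q\subset P\subset\mathfrak t^*$, and their duals are $P^\vee\supset Q^\vee$. We put $c_{\mathfrak g}=[P^\vee:Q^\vee]$. The fundamental weights and co-weights are $\omega_j$ and $\omega_j^\vee$. We write $\mu\preceq\lambda$ if $\lambda-\mu$ is a sum, possibly empty, of simple roots. The highest root and highest co-root are
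\[
\xi=m_1\alpha_1+\dots+m_n\alpha_n,\qquad
\eta=m_1^\vee\alpha_1^\vee+\dots+m_n^\vee\alpha_n^\vee .
\]
On $\mathfrak t$ we use the coordinates $x=\sum x_j\alpha_j^\vee$, so that the torus $\T=\mathfrak t/Q^\vee$ has volume $1$. The fundamental region is
\[
F=\{x\in\mathfrak t\mid \ip{\alpha_j}{x}\ge0\text{ for all }j,\ \ip{\xi}{x}\le1\}.
\]
The following facts are in \cite[Ch.~VI, \S\S1--2 and Plates]{B}.
\begin{enumerate}
\item[(R1)] Each $W$-orbit in $P$ contains one dominant weight $\lambda$, and all its elements are $\preceq\lambda$. The stabilizer of $\lambda$ is generated by simple reflections. Only finitely many dominant weights are $\preceq\lambda$, and only $0$ is dominant and $\preceq0$.
\item[(R2)] The simple reflection $r_j$ permutes $\Delta_+\setminus\{\alpha_j\}$, and every root is conjugate to a simple root. If $\alpha,\beta$ are roots with $(\alpha\mid\beta)<0$, then $\alpha+\beta$ is a root or zero.
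\item[(R3)] If $\mu\preceq\lambda$, then $\ip\mu\eta\le\ip\lambda\eta$. If $\lambda$ is dominant, then $\ip{\lambda}{\beta^\vee}\le\ip\lambda\eta$ for every root $\beta$.
\item[(R4)] $F$ contains exactly one representative of each $W$-orbit in $\T$. If $x$ lies in the interior $F^\circ$, its orbit has $|W|$ points and $0<\ip\alpha x<1$ for all $\alpha\in\Delta_+$.
\item[(R5)] In these four types $-1\in W$ and $\xi$ is long.
\end{enumerate}

\subsection{Long and short roots}\

Let $\Delta^s$ and $\Delta^l$ be the sets of short and long roots, and write $\Delta^a=\Delta$ for the set of all roots. For $t\in\{s,l,a\}$ put $\Delta^t_+=\Delta^t\cap\Delta_+$ and
\[
\rho^t=\frac12\sum_{\alpha\in\Delta^t_+}\alpha=\sum_{\alpha_j\in\Delta^t}\omega_j ,
\]
where the second equality follows from (R2). The short and long Coxeter numbers are defined by $h^s=\ip{\rho^s}{\eta}+1$ and $h^l=\ip{\rho^l}{\xi^\vee}+1$. The standard data, with roots and co-roots written in the simple bases, are as follows.
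\[
\begin{array}{c|c|c|c|c|c|c}
 &\text{long }\alpha_j&\xi&\eta&\xi^\vee&h^s&h^l\\\hline
B_n&j<n&1,2,\dots,2&2,\dots,2,1&1,2,\dots,2,1&2&2n-2\\
C_n&j=n&2,\dots,2,1&1,2,\dots,2&1,\dots,1&2n-2&2\\
F_4&j=1,2&2,3,4,2&2,4,3,2&2,3,2,1&6&6\\
G_2&j=1&2,3&3,2&2,1&3&3
\end{array}
\]
From the table,
\begin{equation}\label{rhoeta}
\ip{\rho^s}{\eta}=h^s-1,\qquad \ip{\rho^l}{\eta}=h^l .
\end{equation}

\section{$W$-invariant and $W$-skew invariant functions on $\T$}

\subsection{Denominators and sign homomorphisms}\

For $\mu\in P$ let $e^\mu$ be the function $x\mapsto e^{2\pi i\ip\mu x}$ on $\T$. These functions span the ring $\C[P]$ of Laurent polynomials in $e^{\omega_1},\dots,e^{\omega_n}$, on which $W$ acts by $we^\mu=e^{w\mu}$. The \emph{exponents} of $u=\sum c_\mu e^\mu$ are the $\mu$ with $c_\mu\neq0$. We say that $u$ has \emph{leading term} $e^\lambda$ if $c_\lambda=1$ and all exponents are $\preceq\lambda$. Leading terms multiply.

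For $t\in\{s,l,a\}$ define
\begin{equation}\label{D}
D^t=e^{\rho^t}\prod_{\alpha\in\Delta^t_+}(1-e^{-\alpha}),\qquad\text{that is,}\qquad
D^t(x)=\prod_{\alpha\in\Delta^t_+}2i\sin\pi\ip\alpha x .
\end{equation}
Then $D^t$ has leading term $e^{\rho^t}$, it has no zero in $F^\circ$, and $D^a=D^sD^l$. By (R2), $r_jD^t=-D^t$ if $\alpha_j\in\Delta^t$, and $r_jD^t=D^t$ otherwise. Hence $wD^t=\sigma^t(w)D^t$ for a homomorphism $\sigma^t\colon W\to\{\pm1\}$, and $\sigma^t(r_\alpha)=-1$ exactly when $\alpha\in\Delta^t$. In particular $\sigma^a=\det$. We call $u$ \emph{$\sigma^t$-skew} if $wu=\sigma^t(w)u$ for all $w\in W$.

\begin{prop}\label{division}
Let $u\in\C[P]$ be $\sigma^t$-skew with leading term $e^{\lambda+\rho^t}$. Then $u/D^t$ lies in $\C[P]^W$ and has leading term $e^\lambda$. If $\lambda=0$, then $u=D^t$.
\end{prop}

\begin{proof}
For $\alpha\in\Delta^t_+$, the element $2u=u-r_\alpha u$ is a combination of differences $e^\mu-e^{\mu-k\alpha}$ with $k\in\Z$, so $1-e^{-\alpha}$ divides $u$. These binomials are pairwise coprime in the factorial ring $\C[P]$. Indeed, the irreducible factors of $1-e^{-\alpha}$ have the form $1-\zeta e^{-\nu}$, with $\nu$ the primitive vector of $P$ in the direction of $\alpha$, and distinct positive roots are not proportional. So $v=u/D^t$ lies in $\C[P]$, and it is invariant.

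If $\mu$ is a maximal exponent of $v$, then $\mu+\rho^t$ is an exponent of $vD^t=u$. Hence all exponents of $v$ are $\preceq\lambda$, and comparing coefficients of $e^{\lambda+\rho^t}$ shows that $v$ has leading term $e^\lambda$. If $\lambda=0$, then $v=1$ by invariance and (R1).
\end{proof}

\subsection{Hybrid characters}\

From now on $t\in\{s,l\}$. For dominant $\lambda$ put
\[
S^t_{\lambda+\rho^t}=\sum_{w\in W/\operatorname{stab}(\lambda+\rho^t)}\sigma^t(w)\,e^{w(\lambda+\rho^t)},
\qquad
\chi^t_\lambda=\frac{S^t_{\lambda+\rho^t}}{S^t_{\rho^t}} .
\]
The sum is well defined because the stabilizer is generated by reflections $r_j$ with $\alpha_j\notin\Delta^t$. It is $\sigma^t$-skew with leading term $e^{\lambda+\rho^t}$. By Proposition~\ref{division}, $S^t_{\rho^t}=D^t$, and the \emph{hybrid character} $\chi^t_\lambda$ is an element of $\C[P]^W$ with leading term $e^\lambda$. Its numerator and denominator have real coefficients and $-1\in W$, so $\overline{\chi^t_\lambda(x)}=\chi^t_\lambda(-x)=\chi^t_\lambda(x)$. Thus it is real valued.

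\section{Polynomial variables and elements of finite order}

\subsection{The change of variables}\

Define $\Xi^t\colon\mathfrak t\to\R^n$ by $\Xi^t=(\chi^t_{\omega_1},\dots,\chi^t_{\omega_n})$, and let $X_1,\dots,X_n$ be the coordinates on $\R^n$. For a dominant weight $\lambda=\sum\lambda_j\omega_j$ write $X^\lambda=X_1^{\lambda_1}\cdots X_n^{\lambda_n}$. The \emph{$m$-degree} of this monomial, in both the short and the long case, is
\[
\lambda_1m_1^\vee+\dots+\lambda_nm_n^\vee=\ip\lambda\eta .
\]
The $m$-degree of a polynomial is the largest $m$-degree of its monomials. Since leading terms multiply,
\begin{equation}\label{monomial}
X^\lambda\circ\Xi^t\ \text{ is invariant and has leading term }e^\lambda .
\end{equation}

\begin{prop}\label{jacobian}
The map $\Xi^t$ is injective on $F$, and its Jacobian determinant is $(2\pi i)^nD^sD^l$.
\end{prop}

\begin{proof}
By \eqref{monomial}, $X^\lambda\circ\Xi^t$ is the orbit sum $C_\lambda=\sum_{\mu\in W\lambda}e^\mu$ plus a combination of orbit sums of lower dominant weights. By induction, every element of $\C[P]^W$ is a polynomial in the components of $\Xi^t$. Two distinct points of $F$ have disjoint orbits in $\T$. Choose by interpolation an element of $\C[P]$ equal to $0$ on one orbit and $1$ on the other, and average it over $W$. This invariant separates the two points, so $\Xi^t$ does too.

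Write the Jacobian determinant as $(2\pi i)^nJ$. Differentiating $\Xi^t(wx)=\Xi^t(x)$ shows that $J$ is $\det$-skew. The operator $(2\pi i)^{-1}\partial/\partial x_j$ multiplies $e^\mu$ by $\ip{\mu}{\alpha_j^\vee}$, so it sends $\chi^t_{\omega_k}$ to $\delta_{jk}e^{\omega_k}$ plus terms with exponents $\prec\omega_k$. Hence $J$ has leading term $e^{\omega_1+\dots+\omega_n}=e^{\rho^a}$, and $J=D^a=D^sD^l$ by Proposition~\ref{division}.
\end{proof}

Let $F^t$ be $F$ with the walls $\ip{\alpha_j}{x}=0$, $\alpha_j\in\Delta^t$, removed, and for $t=l$ with the wall $\ip\xi x=1$ removed as well. By \eqref{D}, $D^t$ vanishes on $F\setminus F^t$. The integration domain is $\Omega^t=\Xi^t(F^t)$, and the kernels are
\[
K^s(\Xi^s(x))=\frac{|D^s(x)|^2}{|D^l(x)|^2},\qquad
K^l(\Xi^l(x))=\frac{|D^l(x)|^2}{|D^s(x)|^2}\qquad(x\in F^\circ).
\]
By Proposition~\ref{jacobian}, $\Xi^t$ maps $F^\circ$ diffeomorphically onto an open subset of $\Omega^t$. The rest of $\Omega^t$ lies in the smooth image of $\partial F$ and has measure zero. So for every polynomial $f$,
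\begin{equation}\label{pullback}
\int_{\Omega^t}f\,(K^t)^{1/2}\,dX=(2\pi)^n\int_F f(\Xi^t(x))\,|D^t(x)|^2\,dx .
\end{equation}

\subsection{The nodes}\

For an integer $N\ge1$, the set $F_N=F\cap\frac1NP^\vee$ represents the conjugacy classes of elements of adjoint order dividing $N$. The nodes and their weights are
\[
\mathcal F^t_N=\Xi^t(F_N\cap F^t),\qquad
\kappa^t(\Xi^t(x))=\frac{|Wx|}{|W|}\,|D^t(x)|^2,
\]
where $Wx$ is the orbit of $x$ in $\T$. The weights are well defined because $\Xi^t$ is injective on $F$.

\section{Integration formulas}\label{integration}

\subsection{Means over the torus and over a finite subgroup}\

\begin{lem}\label{two}
If $q\in Q$ is dominant and nonzero, then $\ip q\eta\ge2$.
\end{lem}

\begin{proof}
Write $q=\beta_1+\dots+\beta_k$ as a sum of as few roots as possible. Then $(\beta_j\mid\beta_1)\ge0$ for all $j$, since otherwise (R2) would shorten the sum. So $\ip q\eta\ge\ip{q}{\beta_1^\vee}\ge\ip{\beta_1}{\beta_1^\vee}=2$.
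\end{proof}

\begin{prop}\label{grid}
Let $u\in\C[P]^W$, and suppose that $\ip\mu\eta<2N$ for every exponent $\mu$ of $u$. Then
\[
\int_Fu(x)\,dx=\frac1{c_{\mathfrak g}N^n}\sum_{x\in F_N}\frac{|Wx|}{|W|}\,u(x).
\]
\end{prop}

\begin{proof}
Multiply both sides by $|W|$. By (R4), the left side becomes the mean of $u$ over $\T$, which is the coefficient of $e^0$. The right side becomes the mean of $u$ over the subgroup $\frac1NP^\vee/Q^\vee$, whose order is $c_{\mathfrak g}N^n$. This is the sum of the coefficients of the $e^\mu$ that are trivial on the subgroup, namely those with $\mu\in NQ$. If $u$ had an exponent $Nq$ with $0\neq q\in Q$, then by invariance it would have one with $q$ dominant. Lemma~\ref{two} would give $\ip{Nq}{\eta}\ge2N$, contrary to hypothesis.
\end{proof}

\subsection{The cubature formulas}\

\begin{thm}[{\cite[Theorem 6.2]{MMP}}]\label{main}
Let $M$ be an integer and $f\in\C[X_1,\dots,X_n]$. Suppose that either
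\begin{enumerate}
\item[(i)] $t=s$, $M\ge0$, and $f$ has $m$-degree at most $2M+1$; or
\item[(ii)] $t=l$, $M\ge1$, and $f$ has $m$-degree at most $2M-1$.
\end{enumerate}
Then
\[
\int_{\Omega^t}f\,(K^t)^{1/2}\,dX_1\cdots dX_n
=\frac1{c_{\mathfrak g}}\Bigl(\frac{2\pi}{M+h^t}\Bigr)^n\sum_{X\in\mathcal F^t_{M+h^t}}f(X)\,\kappa^t(X).
\]
\end{thm}

\begin{proof}
By linearity we may take $f=X^\lambda$. Put $N=M+h^t$ and $u=(f\circ\Xi^t)\,|D^t|^2$. By \eqref{D}, $|D^t|^2=\pm(D^t)^2$. So by \eqref{monomial}, $u$ is invariant and its exponents $\mu$ are $\preceq\lambda+2\rho^t$. By (R3) and \eqref{rhoeta},
\[
\ip\mu\eta\le\ip\lambda\eta+2\ip{\rho^t}{\eta}\le
\begin{cases}
(2M+1)+2(h^s-1)=2N-1&\text{in case (i)},\\
(2M-1)+2h^l=2N-1&\text{in case (ii)}.
\end{cases}
\]
Apply Proposition~\ref{grid} to $u$ and multiply by $(2\pi)^n$. By \eqref{pullback} the left side is the required integral. Since $D^t$ vanishes on $F\setminus F^t$, the right side is the required sum.
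\end{proof}

\begin{remark}
Formula (i) is Gaussian, and (ii) has the same number of nodes. As in \cite{MMP}, write the points of $F_N$ as $\frac1N\sum s_j\omega_j^\vee$, with integers $s_0,\dots,s_n\ge0$ such that $s_0+\sum m_js_j=N$. Such a point lies in $F^t$ when $s_j\ge1$ for all $\alpha_j\in\Delta^t$ and, if $t=l$, also $s_0\ge1$. The table gives
\[
h^s=\sum_{\alpha_j\in\Delta^s}m_j,\qquad h^l=1+\sum_{\alpha_j\in\Delta^l}m_j .
\]
Lowering each of the constrained coordinates by $1$ therefore matches $\mathcal F^t_{M+h^t}$ with the nonnegative integer solutions of $\sum m_jk_j\le M$. The $m_j$ are a permutation of the $m_j^\vee$, so the number of nodes is the dimension of the space of polynomials of $m$-degree at most $M$. No formula exact in $m$-degree $2M$ has fewer nodes. Otherwise some nonzero real $p$ in that space would vanish at all of them, although $p^2$ has positive integral.
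\end{remark}

\begin{remark}
On $\Omega^t\subset\R^n$ the conjugate of a polynomial is a polynomial of the same $m$-degree. Applying Theorem~\ref{main} to $f\overline g$ thus gives the inner product formulas of \cite[Theorem 6.1]{MMP}. There $f$ and $g$ have $m$-degrees at most $M+1$ and $M$ in the short case, and at most $M$ and $M-1$ in the long case.
\end{remark}

\section{Example: the long root formula for $G_2$}

We illustrate why the long case has the lower degree. For $G_2$ we have $P=Q$, $h^l=3$ and $\eta=3\alpha_1^\vee+2\alpha_2^\vee$. The positive long roots are $\alpha_1$, $\alpha_1+3\alpha_2$ and $2\alpha_1+3\alpha_2$. Expanding \eqref{D} in orbit sums gives
\[
|D^l|^2=6-2C_{\omega_1}+2C_{3\omega_2}-C_{2\omega_1}.
\]
Take $f=1$, so that $u=|D^l|^2$ has mean $6$ over $\T$.

For $M=1$ we have $N=4$, and no nonzero exponent lies in $4Q$. The only node comes from $x=\omega_1^\vee/4$, where $|Wx|=6$ and $|D^l(x)|^2=16$. The discrete mean is $6\cdot16/4^2=6$, as the theorem asserts.

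For $M=0$ we have $N=3$, and the six exponents of $C_{3\omega_2}$ lie in $3Q$. They raise the discrete mean to $6+2\cdot6=18$. Indeed, the only node comes from $x=\omega_1^\vee/3$, where $|Wx|=6$ and $|D^l(x)|^2=27$, and $6\cdot27/3^2=18$. So the statement of (i) fails for the long roots even when $f$ is constant.

\end{document}
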